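\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\def\Claim#1{\bigskip\noindent\textbf{Claim #1}\; }
\def\proof{\medskip\noindent\textbf{Proof}\; }
\def\qed{\hfill$\square$\medbreak}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\bP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cZ{\mathcal{Z}}
\def\tC{\widetilde{C}}
\def\tY{\widetilde{Y}}
\def\bC{\overline{C}}
\def\codim{\operatorname{codim}}
\def\vol{\mathrm{vol}}

\title{Components of maximal dimension in the locus of polynomial
vector fields with invariant algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

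\section*{Introduction}

Among the foliations of degree $d$ on $\bP^2$ over $\C$, those that leave an
algebraic curve invariant form a countable union of constructible subsets.
A classical theorem of Jouanolou says that none of these subsets is dense.

\begin{thm}[\cite{J}]\label{0-1}
If $d\geq 2$, a very general foliation of degree $d$ on $\bP^2$ has no
invariant algebraic curve.
\end{thm}

We refer to \cite{L1}, \cite{CP} and \cite{FS} for refinements and for the
case of polynomial vector fields. When an invariant curve does exist, the
Poincar\'e problem asks for a bound on its degree. The basic result is due to
Cerveau and Lins Neto, and to Carnicer.

\begin{thm}[\cite{CL}, \cite{Ca}]\label{0-2}
Let $C\subset\bP^2$ be a reduced curve invariant under a foliation of degree
$d$. If $C$ is nodal, or contains no dicritical singularity of the foliation,
then $\deg C\leq d+2$.
\end{thm}

Without such a hypothesis there is no bound in terms of $d$, even if the
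analytic types of the singularities are fixed \cite{L2}. For rational first
integrals there are bounds involving the genus \cite{PS}, and a decision
procedure has recently been given \cite{HLZ}. These results do not bound the
degree of an isolated invariant curve.
\medbreak

In this paper we ask {\it how many parameters a family of vector fields can
have if its members possess invariant curves of degree at least $n$.}
This is the quantitative form of Th.\ref{0-1}, and for large $n$ it asks for
the size of the locus where the inequality of Th.\ref{0-2} fails.
Th.\ref{0-2} says little about it, since dicritical singularities occur already
in codimension one. The families given by lines and smooth conics were studied
by Ferrer and Vainsencher \cite{FV}, who pointed out the analogy with the
Noether-Lefschetz locus. The vector fields tangent to a prescribed curve are
studied in \cite{CLPW}. The difficulty in general is that the curve may have
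arbitrary degree and arbitrary singularities, so that one does not know how
many of the conditions for invariance are independent.
\medbreak

To state the results, fix $N\geq 2$ and $d\geq 1$. Let
$S_m\subset\C[x_1,\dots,x_N]$ be the space of polynomials of degree at most
$m$, with $S_m=0$ for $m<0$. The Hilbert function of a hypersurface of degree
$n$ is
$$ h_n(m)=\dim S_m-\dim S_{m-n}.$$
Let $W_d$ be the space of vector fields on $\C^N$ with coefficients in $S_d$.
Let $W_d^+$ be the sum of $W_d$ and the space of fields
$h\sum x_i\partial/\partial x_i$ with $h$ homogeneous of degree $d$. Then
$W_d^+=H^0(\bP^N,T_{\bP^N}(d-1))$ parametrizes the foliations by curves of
degree $d$ on $\bP^N$. A reduced hypersurface $\{f=0\}\subset\C^N$, possibly
reducible, is {\it invariant} under $v$ if $f$ divides $v(f)$.

\begin{defn}\label{d0-1}
For $V=W_d$ or $W_d^+$ and $n\geq 1$, let $V(n)\subset V$ be the set of fields
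having a reduced invariant hypersurface of degree at least $n$. Its codimension
is the least codimension in $V$ of an irreducible locally closed subset
contained in $V(n)$. The closures of the subsets attaining this minimum are the
components of maximal dimension of $V(n)$.
\end{defn}

Our main theorem concerns the plane. It makes no assumption on the
singularities of the vector fields or of the curves.

\begin{thm}\label{0-3} Assume $N=2$.
\begin{itemize}
\item[$(1)$] If $n\leq d$, then
$$\codim W_d(n)=nd-\frac{n(n-1)}{2}-1.$$
\item[$(2)$] If $n>d$, then
$$\frac{d(d+1)}{2}-1\leq\codim W_d(n)\leq\frac{d(d+1)}{2}.$$
\item[$(3)$] Assume $n<d$. If $n\neq 2$, the only component of maximal
dimension of $W_d(n)$ is the closure of the family of fields with $n$ parallel
invariant lines. If $n=2$, there are exactly four such components, one for each
affine equivalence class of reduced conics.
\item[$(4)$] The value in $(1)$ and the lower bound in $(2)$ are lower bounds
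for $\codim W_d^+(n)$.
\end{itemize}
\end{thm}

The upper bound in (2) is the codimension of the Hamiltonian fields. We do not
decide which of the two consecutive integers in (2) is the true value.
\medbreak

Th.\ref{0-3} solves the Poincar\'e problem for the very general member of every
irreducible family of codimension $c<d(d+1)/2-1$. Such a member has finitely
many invariant curves in $\C^2$, and their total degree $n$ satisfies
$$ n<d,\qquad nd-\frac{n(n-1)}{2}-1\leq c.$$
In $W_d$ this inequality is optimal, and the Hamiltonian fields show that no
bound exists for $c=d(d+1)/2$. For foliations we get the following.
Its first part is a counterpart of the theorem of Green \cite{G} and Voisin
\cite{V} on surfaces containing a line.

\begin{cor}\label{0-4} Consider foliations of degree $d\geq 2$ on $\bP^2$.
\begin{itemize}
\item[$(1)$] Those with an invariant line form the only component of maximal
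dimension of the locus of foliations with an invariant algebraic curve.
\item[$(2)$] Those with a reduced invariant curve of degree greater than $d+2$
form a locus of codimension at least $d(d+1)/2-1$ and at most $(d+1)(d+2)/2$.
\end{itemize}
\end{cor}

In higher dimension, degree bounds are known for invariant hypersurfaces that
are smooth \cite{S} or have normal crossings \cite{BM}. For arbitrary
hypersurfaces we prove the following.

\begin{thm}\label{0-5}
For all $N\geq 2$, $d\geq 1$ and $n\geq 1$ we have
$$ h_n(d-2)\leq\codim W_d(n)\leq h_n(d).$$
The lower bound also holds for $W_d^+(n)$.
\end{thm}

For fixed $N$ the ratio of the two bounds tends to $1$ as $d\to\infty$,
uniformly in $n$. In particular the codimension is $d^N/N!+O(d^{N-1})$ for all
$n>d$. A Hilbert function governs the codimension here, as it does in
Otwinowska's work \cite{O} on Noether-Lefschetz loci.
\medbreak

The proofs rest on a linear subspace $L\subset W_d$ isomorphic to $S_{d-1}$.
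For $N=2$ it consists of the fields dual to the forms
$xy\,dg+g(\lambda_1y\,dx+\lambda_2x\,dy)$, with $\lambda_1,\lambda_2$ fixed
and very general. The invariant hypersurfaces of all the fields in a coset
$v+L$ lift to solutions of a single Pfaff equation on $\C^{N+1}$. The
rationality of the cohomology classes of logarithmic forms shows that these
solutions cannot cover $\C^{N+1}$, and this bounds the intersection of any
family with $v+L$. Logarithmic forms with rationally independent residues are a
classical tool in this subject (cf.\ \cite{J}). The idea of deducing a
codimension estimate from the absence of a covering family in a space of higher
dimension is due to Riedl and Yang \cite{RY}, who apply it to linear sections
of hypersurfaces.

\section{Families with invariant hypersurfaces}

Throughout the paper $V$ denotes $W_d$ or $W_d^+$. A subvariety is called
{\it integral} for a differential form if the form restricts to zero on its
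smooth locus. Put $\vol=dx_1\wedge\dots\wedge dx_N$ and
$\omega_v=\iota_v\vol$. A reduced hypersurface is invariant under $v$ if and
only if it is integral for $\omega_v$.

Let $\cP_n\subset\bP(S_n)$ be the open set of reduced polynomials of degree
exactly $n$. We identify such a polynomial with its zero set. Consider the
closed subset
$$ J_n=\{(v,f)\in V\times\cP_n\mid f\text{ divides }v(f)\}.$$
The affine group of $\C^N$ is connected, so it preserves every irreducible
component of $J_n$. The set $V(n)$ is the union of the images of the components
of the $J_m$ with $m\geq n$. Since $\C$ is uncountable, $\codim V(n)$ is the
least codimension of such an image, and every component of maximal dimension is
the closure of such an image.

Fix a reduced polynomial $p(x_1)$ of degree $n$. The fields $v\in W_d$ such
that $p(x_1)$ divides $v(x_1)$ form a subspace of codimension $h_n(d)$.
This proves the upper bound in Th.\ref{0-5}.
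\medbreak

In the rest of this section we assume $N=2$ and write $x,y$ for $x_1,x_2$. Then
\begin{equation}\label{e1-1}
h_n(d-1)=\begin{cases} nd-n(n-1)/2 & \text{if } n\leq d,\\
d(d+1)/2 & \text{if } n\geq d,\end{cases}
\end{equation}
and $h_n(m)-h_n(m-1)=n$ for $m\geq n$. Let $Z_n\subset V$ be the set of fields
such that every point of $\C^2$ lies on an irreducible invariant curve of
degree at most $n$.

\begin{defn}\label{d1-1}
Let $\cC\subset\cP_n$ be closed, irreducible and stable under the affine group.
For $C\in\cC$ let $W_j^C\subset W_j$ be the subspace of fields leaving $C$
invariant, and let $w(j)$ be its codimension for general $C$. These subspaces
form a vector bundle over the open set where the codimension is $w(j)$.
Let $J_j(\cC)\subset W_j\times\cP_n$ be the closure of this bundle, and let
$T_j(\cC)$ be the closure of its image in $W_j$.
\end{defn}

\begin{lem}\label{l1-1}
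If $j\geq n$, then $J_j(\cC)\to T_j(\cC)$ is generically finite and its image
is not contained in $Z_n$. In particular $\codim T_j(\cC)=w(j)-\dim\cC$.
\end{lem}

\proof
Take a general $C=\{f=0\}$ in $\cC$ and a linear form $\ell$ that does not
divide the leading form of $f$. Define $v\in W_j^C$ by $\omega_v=df+f\,d\ell$.
On an irreducible invariant curve not contained in $C$ we would have
$df/f=-d\ell$. Then $df/f$ has no residues on the complete normalization, so
$f$ and $\ell$ are both constant on the curve. This contradicts the choice of
$\ell$. Hence $v$ has only finitely many invariant curves. Thus $v\notin Z_n$
and the fiber over $v$ is finite. \qed

\begin{prop}\label{p1-1}
Assume $n\leq d$. Let $\cC$ be the family of unions of $n$ parallel lines, or,
if $n=2$, the closure of any affine equivalence class of reduced conics. Then
$\codim T_d(\cC)=h_n(d-1)-1$.
\end{prop}

\proof
The number $w(d)$ is the dimension of the space of restrictions of the forms
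$\omega_v$, $v\in W_d$, to the smooth locus of $C$. For parallel lines we have
$w(d)=h_n(d)$ and $\dim\cC=n+1$. The other classes of conics are represented by
$xy=1$, $y=x^2$ and $xy=0$. Restricting monomials, we find that
$(w(d),\dim\cC)$ equals $(2d+3,5)$, $(2d+2,4)$ and $(2d+2,4)$ respectively.
Now apply Lem.\ref{l1-1}. \qed

Pr.\ref{p1-1} gives the upper bound in Th.\ref{0-3}(1). The Hamiltonian fields
lie in $W_d(n)$ for every $n$. They form a subspace of dimension
$\binom{d+3}{2}-1$, hence of codimension $d(d+1)/2$ in $W_d$ and
$(d+1)(d+2)/2$ in $W_d^+$. This gives the upper bounds in Th.\ref{0-3}(2) and
Cor.\ref{0-4}(2).

\section{Reduction to a Pfaff equation}

In this section $N\geq 2$ is arbitrary. We first record that integral
subvarieties specialize.

\begin{lem}\label{l2-1}
Let $A$ be a finite dimensional space of polynomial $m$-forms on $\C^M$ and let
$\delta\geq 1$. The set of $(\alpha,p)\in A\times\C^M$ such that $p$ lies on an
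irreducible subvariety of dimension $m$ and degree at most $\delta$, integral
for $\alpha$, is closed.
\end{lem}

\proof
The set is constructible by the theory of Chow varieties. Let $(\alpha_0,p_0)$
be in its closure. We can find a smooth curve $B$ with a point $0$, a morphism
$t\mapsto(\alpha_t,p_t)$ taking this value at $0$, and an irreducible closed
subset $\cZ\subset\C^M\times B$ whose general fiber is a subvariety as in the
statement for $(\alpha_t,p_t)$. The fiber $\cZ_0$ contains $p_0$, has pure
dimension $m$, and has degree at most $\delta$.

Regard $t$ as a local parameter at $0$. The normalization of $\cZ$ is smooth at
a general point of each component of its special fiber. Near such a point
$t=\tau^k$, where $\tau$ is an analytic local equation of the component. We have
$\alpha_t\wedge dt=0$ on $\cZ$, hence $\alpha_t\wedge d\tau=0$. Thus $\alpha_0$
restricts to zero on $\{\tau=0\}$, and every component of $\cZ_0$ is integral
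for $\alpha_0$. \qed

We add a variable $z=x_0$ and put $E_i=x_i\partial/\partial x_i$. Choose a skew
symmetric complex matrix $(\pi_{ij})_{0\leq i,j\leq N}$ whose entries above the
diagonal are linearly independent over $\Q$.

\begin{defn}\label{d2-1}
For $v\in V$ we define polynomial $(N-1)$-forms on $\C^{N+1}$ by
$$\Omega_0=\sum_{0\leq i<j\leq N}\pi_{ij}\,\iota_{E_j}\iota_{E_i}(dz\wedge\vol),
\qquad \Omega_v=\Omega_0+\omega_v.$$
For a function $g$ of $x_1,\dots,x_N$ we put
$$ D(g)=\sum_{j=1}^N\Big(\pi_{0j}\,g-\sum_{i=1}^N\pi_{ij}E_i(g)\Big)E_j,$$
and we let $L=D(S_{d-1})\subset W_d$.
\end{defn}

For $1\leq i<j\leq N$ we have
$dg\wedge\iota_{E_j}\iota_{E_i}\vol
=E_j(g)\,\iota_{E_i}\vol-E_i(g)\,\iota_{E_j}\vol$. It follows that
\begin{equation}\label{e2-1}
\Omega_v|_{z=g}=\omega_{v+D(g)}.
\end{equation}
For a Laurent monomial $x^a$ we have
\begin{equation}\label{e2-2}
D(x^a)=x^a\sum_{j=1}^Nc_j(a)E_j,\qquad
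c_j(a)=\pi_{0j}-\sum_{i=1}^N\pi_{ij}a_i.
\end{equation}
The numbers $c_1(a),\dots,c_N(a)$ are linearly independent over $\Q$. In
particular $D$ is injective on polynomials and $\dim L=\dim S_{d-1}$.

\begin{lem}\label{l2-2}
No irreducible subvariety of $\C^{N+1}$ of dimension $N-1$ that meets
$(\C^*)^{N+1}$ is integral for $\Omega_0$.
\end{lem}

\proof
Let $U$ be the intersection of the smooth locus of such a subvariety with the
torus. On $U$ we have
$$\frac{\Omega_0}{x_0\cdots x_N}=\sum_{i<j}\pm\pi_{ij}\eta_{ij},\qquad
\eta_{ij}=\bigwedge_{l\neq i,j}\frac{dx_l}{x_l}.$$
The class of each $\eta_{ij}$ lies in $(2\pi\sqrt{-1})^{N-1}H^{N-1}(U,\Q)$.
If the sum vanishes, the independence of the $\pi_{ij}$ forces all these
classes to vanish. Now $\eta_{ij}$ has logarithmic poles on a smooth
compactification of $U$ with normal crossing boundary, and global logarithmic
forms inject into $H^*(U,\C)$ by \cite[3.2.13, 3.2.14]{D}. Hence all
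$\eta_{ij}$ vanish on $U$. This is impossible, because the $dx_l/x_l$ span the
cotangent spaces of $U$. \qed

We call a reduced hypersurface of $\C^N$ {\it admissible} if none of its
components is a coordinate hyperplane.

\begin{lem}\label{l2-3}
\begin{itemize}
\item[$(1)$] If $g$ is a polynomial and $Y$ is an admissible hypersurface
invariant under $D(g)$, then $g$ vanishes on $Y$.
\item[$(2)$] If $v\in V$ and $v+D(\psi)=0$ for an algebraic function $\psi$,
then $v\in L$.
\end{itemize}
\end{lem}

\proof
By \eqref{e2-1} the graph of $g$ over a component of $Y$ is integral for
$\Omega_0$. By Lem.\ref{l2-2} it lies in $\{z=0\}$. This proves (1).

For (2) we may take the trace and assume that $\psi$ is rational. Write
$\Omega_0=dz\wedge\alpha+z\beta$, where $\alpha$ and $\beta$ are polynomial
forms on $\C^N$ of degrees $N-2$ and $N-1$. Then
$d\psi\wedge\alpha+\psi\beta=-\omega_v$. Suppose that $\psi$ has a pole along an
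irreducible admissible hypersurface $P=\{p=0\}$. The leading polar term gives
$dp\wedge\alpha\equiv 0$ modulo $p$, so $P$ is integral for $\alpha$. Choose an
irreducible $P'\subset P$ of dimension $N-2$ through a smooth point of $P$ in
the torus. Then $\C\times P'$ is integral for $\Omega_0$, contradicting
Lem.\ref{l2-2}.

Hence $\psi$ is a Laurent polynomial. As $V$ is stable under the torus,
$D(x^a)\in V$ for every monomial $x^a$ occurring in $\psi$. All the $c_j(a)$ in
\eqref{e2-2} are non-zero and $N\geq 2$, so all $a_i\geq 0$. The $c_j(a)$ are
distinct, so $D(x^a)$ is not a multiple of the radial field. Thus
$D(x^a)\in W_d$ and $x^a\in S_{d-1}$. \qed

Fix $v\in V\setminus L$. We say that an irreducible admissible hypersurface $Y$
{\it lifts} if it is invariant under $v+D(g)$ for some $g\in S_{d-1}$. Its
{\it lift} $\tY\subset\C^{N+1}$ is the graph of $g$ over $Y$. By
Lem.\ref{l2-3}(1) the lift does not depend on the choice of $g$. It is integral
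for $\Omega_v$, and its degree is bounded in terms of $\deg Y$, $d$ and $N$.

\begin{prop}\label{p2-1}
Let $(g_t,Y_t)_{t\in B}$ be an algebraic family over an irreducible variety,
where $g_t\in S_{d-1}$ and $Y_t$ is an irreducible admissible hypersurface
invariant under $v+D(g_t)$. Assume that $Y_t$ is not constant. Then the closure
$\Sigma$ of $\bigcup_t\tY_t$ is an irreducible hypersurface of $\C^{N+1}$ that
dominates $\C^N$ and is not integral for $\Omega_v$.
\end{prop}

\proof
The set $\Sigma$ is irreducible, and it dominates $\C^N$ because $Y_t$ moves.
Suppose $\Sigma=\C^{N+1}$. By Lem.\ref{l2-1} every point lies on an integral
subvariety for $\Omega_v$ of dimension $N-1$ and bounded degree. For
$\tau\neq 0$ the map $z\mapsto\tau z$ carries integral subvarieties for
$\Omega_v$ to integral subvarieties for $\Omega_{\tau v}$. So the same covering
property holds for $\Omega_{\tau v}$, with the same bound. By Lem.\ref{l2-1}
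again it holds for $\Omega_0$, which contradicts Lem.\ref{l2-2}.

Therefore $\Sigma$ is a hypersurface, and near a general point it is the graph
of an algebraic function $\psi$. If it were integral for $\Omega_v$, then
\eqref{e2-1} and Lem.\ref{l2-3}(2) would give $v\in L$. \qed

Let $\Sigma^\circ\subset\Sigma$ be the dense open set of smooth points at which
the projection to $\C^N$ is \'etale and $\Omega_v|_\Sigma\neq 0$. The kernel of
the $(N-1)$-form $\Omega_v$ defines a non-singular foliation by curves on
$\Sigma^\circ$. Since the lifts are integral,
\begin{equation}\label{e2-3}
\text{every $\tY_t\cap\Sigma^\circ$ is tangent to this foliation.}
\end{equation}

\section{Infinitesimal estimate}

In this section we finish the proof of Th.\ref{0-5}. We deduce it from the
following statement.

\begin{thm}\label{t3-1}
Let $v\in V\setminus L$. Let $(g_t,f_t)_{t\in B}$ be an algebraic family in
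$S_{d-1}\times\cP_n$ over an irreducible variety, such that $\{f_t=0\}$ is
admissible and invariant under $v+D(g_t)$. Then $\{g_t\mid t\in B\}$ has
codimension at least $h_n(d-2)$ in $S_{d-1}$.
\end{thm}

Let $J$ be a component of $J_n$ and let $T$ be the closure of its image in $V$.
Since $h_n(d-2)$ is non-decreasing in $n$, it suffices to show
$\codim T\geq h_n(d-2)$. This is clear if $T\subset L$. Otherwise the pairs
$(v,f)$ with $v\notin L$ and $f$ admissible form a dense open set
$J^\circ\subset J$, because $J$ is stable under the affine group. Choose $v$ in
an open subset of $T$ contained in the image of $J^\circ$. A component of
$T\cap(v+L)$ through $v$ has codimension at most $\codim T$ in $v+L$, and it is
dominated by an irreducible subvariety of $J^\circ$. Th.\ref{t3-1} now gives the
required inequality.
\medbreak

We turn to the proof of Th.\ref{t3-1}. Replacing $B$ by a smooth variety that
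dominates it, we may assume $f_t=\prod_if_{i,t}$, where the factors are
irreducible and depend algebraically on $t$. Put $Y_{i,t}=\{f_{i,t}=0\}$. Fix a
general point of $B$ and omit the subscript $t$ at that point. Let
$I\subset S_{d-1}$ be the image of the differential of $t\mapsto g_t$ there.
We have to show $\dim S_{d-1}/I\geq h_n(d-2)$.

\Claim{} {\it For each $i$ and for general $\ell\in S_1$, multiplication by
$\ell$ induces an injective map}
$$ S_{d-2}/\big((f_i)\cap S_{d-2}\big)\longrightarrow
S_{d-1}/\big(I+(f_i)\cap S_{d-1}\big).$$

\proof
Injectivity is an open condition, so it suffices to find one $\ell$. If
$I\subset(f_i)$, any $\ell\notin(f_i)$ will do. This is the case when $Y_{i,t}$
is constant, since then $g_t|_{Y_i}$ is constant by the uniqueness of the lift.

Assume that $Y_{i,t}$ moves, and let $\Sigma$ be given by Pr.\ref{p2-1}. As our
point of $B$ is general, there is a smooth point $p\in Y_i$ whose lift lies in
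$\Sigma^\circ$. Near that lift, $\Sigma$ is the graph of a holomorphic function
$\psi$. Choose local coordinates $y_1,\dots,y_N$ at $p$ such that
$Y_i=\{y_1=0\}$ and the foliation is generated by $\partial/\partial y_N$. By
\eqref{e2-3}, for nearby $t$ we have
$$ Y_{i,t}=\{y_1=\sigma(t,y_2,\dots,y_{N-1})\},\qquad
g_t=\psi\ \text{ on } Y_{i,t}.$$
Differentiating along a tangent vector of $B$ gives
$$ \dot g=\phi\,\dot\sigma\ \text{ on } Y_i,\qquad
\phi=\frac{\partial(\psi-g)}{\partial y_1}\Big|_{Y_i}.$$
Here $\phi$ does not depend on the tangent vector, and $\dot\sigma$ does not
depend on $y_N$. If $\phi=0$, then $I\subset(f_i)$ and we are done. Otherwise we
move $p$ so that $\phi(p)\neq 0$, and choose $\ell$ with $\ell(p)=0$ and
$(\partial\ell/\partial y_N)(p)\neq 0$.

Suppose $\ell u\equiv\dot g$ modulo $f_i$. Then $\dot\sigma$ vanishes on
$Y_i\cap\{\ell=0\}$ near $p$. This set meets all nearby leaves in $Y_i$, so
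$\dot\sigma=0$. Hence $f_i$ divides $\ell u$, and therefore $u$. This proves the
claim.
\medbreak

For general $\ell$ the claim holds for all $i$ at once. The kernel of
$\ell:S_{d-2}\to S_{d-1}/I$ is then contained in $fS_{d-2-n}$. This completes
the proof of Th.\ref{t3-1} and of Th.\ref{0-5}.

\section{Sharp estimate in the plane}

From now on $N=2$. The lower bounds in Th.\ref{0-3} come from the following.

\begin{thm}\label{t4-1}
Let $J\subset J_n$ be closed, irreducible and stable under the affine group.
If its image in $V$ is not contained in $Z_n$, then
$$\dim V-\dim J\geq h_n(d-1)-1.$$
\end{thm}

We first draw the consequences. The set $Z_n$ is a closed cone by
Lem.\ref{l2-1}, and $Z_n\cap L=\{0\}$ by Lem.\ref{l2-3}(1). Hence
\begin{equation}\label{e4-1}
\codim Z_n\geq\dim L=d(d+1)/2.
\end{equation}
By \eqref{e4-1} and Th.\ref{t4-1}, the image of every component of $J_m$ has
codimension at least $h_m(d-1)-1$. In view of \eqref{e1-1} and the upper bounds
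of \S1, this proves Th.\ref{0-3}(1), (2) and (4).

For Cor.\ref{0-4}, consider the variety of pairs formed by an element of $W_d^+$
and a reduced invariant curve of degree $m$ in $\bP^2$. Its components are
stable under $\mathrm{PGL}_3$. So the curve of a general pair in a component
does not contain the line at infinity, and Th.\ref{0-3}(4) applies. This gives
Cor.\ref{0-4}(2). It also shows that curves of degree $m\geq 2$ occur in
codimension at least $2d-2$. The foliations with an invariant line form an
irreducible variety of codimension $d-1$ (cf.\ \cite{FV}), and $d-1<2d-2$.
This gives Cor.\ref{0-4}(1).
\medbreak

Now we prove Th.\ref{t4-1}. The point is to choose the subspace $L$ after
choosing a point of $J$. Take $(v,f)\in J$ with $v\notin Z_n$. After a general
affine transformation, $f$ is admissible and each of its components meets each
coordinate axis away from the origin. Looking at poles, we see that
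\begin{equation}\label{e4-2}
\text{$dx/x$ and $dy/y$ are linearly independent on each component of
$\{f=0\}$.}
\end{equation}
Let $k\subset\C$ be a countable algebraically closed field containing the
coefficients of $v$ and $f$. Choose $\lambda_1,\lambda_2\in\C$ algebraically
independent over $k$, and take $\pi_{12}=1$, $\pi_{01}=\lambda_2$,
$\pi_{02}=-\lambda_1$ in Def.\ref{d2-1}. Then
$$\Omega_v=\omega_v+xy\,(dz+z\theta_\lambda),\qquad
\theta_\lambda=\lambda_1\frac{dx}{x}+\lambda_2\frac{dy}{y}.$$
The field $v$ is non-zero and defined over $k$, whereas $c_1(a)/c_2(a)\notin k$
in \eqref{e2-2}. Hence $v\notin L$. Let $B$ be a component through $(v,f)$ of
$J\cap\big((v+L)\times\cP_n\big)$.

\begin{lem}\label{l4-1}
The image of $B$ in $\cP_n$ has dimension at most $1$.
\end{lem}

The proof is given in \S5. By Lem.\ref{l2-3}(1), the fibers of $B\to\cP_n$ over
admissible curves have dimension at most $\dim S_{d-1-n}$. Granting the lemma,
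we therefore get
$$\dim J-\dim V+\dim S_{d-1}\leq\dim B\leq 1+\dim S_{d-1-n}.$$
This is the inequality of Th.\ref{t4-1}.

\section{Proof of the key lemma}

Assume that Lem.\ref{l4-1} is false. On an irreducible variety $B'$ dominating
$B$ we may write the pairs as $(v+D(g_t),\prod_if_{i,t})$, where the factors are
irreducible, admissible, and depend algebraically on $t$.

Suppose that $f_{i,t}$ moves, and let $\Sigma_i$ be the surface given by
Pr.\ref{p2-1}. By \eqref{e2-3}, the lifts of two distinct curves cannot meet in
$\Sigma_i^\circ$. So the pairs formed by a curve of the family and a point of
its lift in $\Sigma_i^\circ$ inject into a surface. Hence the curves
$\{f_{i,t}=0\}$ form a family of dimension one.

By our assumption, two of the factors, say the first two, move independently.
For $i=1,2$ let $\cC_i$ be a dense locally closed subset of the family of curves
$\{f_{i,t}=0\}$. A general pair in $\cC_1\times\cC_2$ then comes from a point of
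$B'$.

\Claim{1} {\it The families $\cC_1$ and $\cC_2$ have the same closure, which is
a line $\Lambda\subset\bP(S_m)$, where $m$ is the degree of their members.}

\proof
Consider the triples $(p,C_1,C_2)$ with $C_i\in\cC_i$, $C_1\neq C_2$ and
$p\in C_1\cap C_2$. Suppose that a component $X$ of this variety dominates
$\C^2$. Its fibers over $\cC_1\times\cC_2$ are finite, so it also dominates
$\cC_1\times\cC_2$. For a general triple in $X$, both lifts thus lie on the
graph of one polynomial $g_t$, and they have a common point over $p$. These
common points fill a subset of $\Sigma_1\cap\Sigma_2$ of dimension two. Hence
$\Sigma_1=\Sigma_2$, and the lifts of two distinct curves meet in
$\Sigma_1^\circ$. This is a contradiction.

Each family has a member through a general point $p$, and we have shown that all
these members coincide. So the two families have the same closure, and sending
$p$ to the member through it defines a dominant rational map from $\bP^2$ to the
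normalization of that closure. This curve is therefore $\bP^1$, and the map is
given by a pencil without fixed components. By Bertini's theorem its general
member is reduced, so it equals the corresponding member of $\cC_1$. This proves
Claim 1.

\Claim{2} {\it There is an irreducible admissible curve $\Gamma$ defined over
$k$ such that $\Gamma$ lifts, $\omega_v|_\Gamma\neq 0$, and $dx/x$, $dy/y$ are
linearly independent on $\Gamma$.}

\proof
The image of the multiplication map
$\Lambda\times\Lambda\times\bP(S_{n-2m})\to\bP(S_n)$ is closed. By Claim 1 it
contains the general curve coming from $B$, and hence it contains $f$. Write
$f=abc$ with $a,b\in\Lambda$ and $c\in S_{n-2m}$. As $f$ is reduced of degree
$n$, the polynomials $a$ and $b$ have degree $m$ and are not proportional. Being
factors of $f$, they are defined over $k$ up to scalars. Thus $\Lambda$ is
defined over $k$.

It suffices to show that each required property fails for only finitely many
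members of $\Lambda$. The members of $\cC_1$ are irreducible and admissible, and
they lift. If infinitely many members were invariant under $v$, then
Lem.\ref{l2-1} would give $v\in Z_n$. Finally, being invariant under some
non-zero field $\mu_2E_1-\mu_1E_2$ with $\mu\in\C^2$ is a closed condition on
$\Lambda\cap\cP_m$. It fails for $a$ by \eqref{e4-2}, so it holds for only
finitely many members. This proves Claim 2.
\medbreak

Since $\Gamma$ lifts, there is $g\in S_{d-1}$ with
\begin{equation}\label{e5-1}
\omega_v+xy\,(dg+g\theta_\lambda)=0\quad\text{on }\Gamma.
\end{equation}
This is a system of linear equations for $g$ with coefficients in
$k[\lambda_1,\lambda_2]$, so it has a solution over $k(\lambda_1,\lambda_2)$. By
algebraic independence we may treat $\lambda_1,\lambda_2$ as indeterminates.
Substitute $\lambda=\tau\mu$, where $\mu\in\C^2$ is general and $\tau$ is a
variable. As $\omega_v|_\Gamma\neq 0$, the solution is non-zero on $\Gamma$. We
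expand it at $\tau=\infty$:
$$ g|_\Gamma=g_0\tau^l+g_1\tau^{l-1}+\cdots,$$
where the $g_i$ are regular functions on $\Gamma$ and $g_0\neq 0$. The leading
term of $dg+\tau g\theta_\mu$ is $g_0\theta_\mu\tau^{l+1}\neq 0$. Hence
\eqref{e5-1} forces $l=-1$ and
$$\omega_v=-xy\,g_0\,\theta_\mu\quad\text{on }\Gamma.$$
So $\omega_v|_\Gamma$ vanishes at every smooth point of $\Gamma\cap(\C^*)^2$ at
which $\theta_\mu|_\Gamma$ vanishes. The ratio of $dx/x$ and $dy/y$ is a
non-constant function on $\Gamma$, so these points are Zariski dense in $\Gamma$
as $\mu$ varies. Thus $\omega_v|_\Gamma=0$, contradicting Claim 2. This
completes the proof of Lem.\ref{l4-1}.

\section{Components of maximal dimension}

In this section we prove Th.\ref{0-3}(3). Assume $n<d$. The families of
Pr.\ref{p1-1} are components of maximal dimension by Th.\ref{0-3}(1). For $n=2$
the four families are distinct. Indeed a field with two different reduced
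invariant conics lies in $W_d(3)$, which has larger codimension.

Conversely let $T$ be a component of maximal dimension of $W_d(n)$. Since
$\codim W_d(n+1)>\codim W_d(n)$, it is the closure of the image of a component
$J$ of $J_n$. Let $\cC$ be the closure of the image of $J$ in $\cP_n$, and put
$s=\dim\cC$. Then $J\subset J_d(\cC)$, and equality holds because $J$ is a
component. Thus $T=T_d(\cC)$. By Lem.\ref{l1-1} and Th.\ref{t4-1},
\begin{equation}\label{e6-1}
w(j)-s\geq h_n(j-1)-1\quad\text{for all } j\geq n,
\end{equation}
with equality for $j=d$. Fix a very general $C\in\cC$. We first show that the
equality persists in higher degrees, where it can be studied by Riemann-Roch.

\begin{lem}\label{l6-1}
Equality holds in \eqref{e6-1} for all $j\geq d$.
\end{lem}

\proof
Put $Q_j=W_j/(W_{j-1}+W_j^C)$, so that $\dim Q_j=w(j)-w(j-1)$. Comparing
\eqref{e6-1} for $j=d$ and $j=d-1$ gives $\dim Q_d\leq n<d$. Now
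$\bigoplus_jQ_j$ is a graded quotient of the module $\C[x,y]^{2}$. Passing to
initial terms, we see that it has the Hilbert function of
$\C[x,y]/I_1\oplus\C[x,y]/I_2$ for some monomial ideals $I_1,I_2$. Both ideals
are non-zero in degree $d$, so from that degree on their dimensions grow by at
least one at each step. Hence $\dim Q_j\leq n$ for all $j\geq d$. The right hand
side of \eqref{e6-1} grows by exactly $n$ at each step, and the lemma follows.
\qed

Let $\bC\subset\bP^2$ be the closure of $C$, let $\nu:\tC\to\bC$ be its
normalization, and let $L_\infty$ be the line at infinity. We write
\begin{itemize}
\item $r$ for the number of components of $\tC$ and $\gamma$ for the sum of
their genera,
\item $e$ for the number of points of $\bC\cap L_\infty$, and
$H=\nu^*L_\infty$,
\item $r_p$ for the number of branches and $\delta_p$ for the delta invariant
at $p\in\bC$.
\end{itemize}
Consider the graph whose vertices are the components and the singular points of
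$\bC$, and whose edges are the branches at the singular points. It is connected,
and its first Betti number is
$$ b=\sum_{p\in\bC}(r_p-1)-r+1.$$

\begin{lem}\label{l6-2}
For large $j$ we have $w(j)-h_n(j-1)\geq 2n+2\gamma-r+e+b-1$.
\end{lem}

\proof
The map $v\mapsto\omega_v$ identifies $W_j$ with
$H^0(\Omega^1_{\bP^2}(\log L_\infty)(j+1))$. Let $\cQ$ be the image of
$$\Omega^1_{\bP^2}(\log L_\infty)\longrightarrow
\nu_*\Omega^1_{\tC}(H_{\rm red}).$$
By Serre vanishing, for large $j$ we have
$$ w(j)=\chi(\cQ)+n(j+1),\qquad
h_n(j-1)=n(j-1)+r-\gamma-\sum_p\delta_p.$$
The target sheaf has Euler characteristic $\gamma-r+\deg H_{\rm red}$. We bound
the colength of $\cQ$ in it at each point.

At $p\in C$ the completed stalk of $\cQ$ contains $d\widehat\cO_{C,p}$. On the
completed normalization, $d$ is surjective with kernel of dimension $r_p$. So the
colength at $p$ is at most $\delta_p-r_p+1$. At $p\in\bC\cap L_\infty$, let
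$\xi$ be a local equation of $L_\infty$. The form $d\xi/\xi$ belongs to $\cQ$
and generates $\Omega^1_{\tC}(H_{\rm red})$ on every branch. So the colength at
$p$ is at most $\delta_p$. Altogether
$$ w(j)-h_n(j-1)\geq 2n+2\gamma-2r+\deg H_{\rm red}+\sum_{p\in C}(r_p-1).$$
Since $\deg H_{\rm red}=e+\sum_{p\in\bC\cap L_\infty}(r_p-1)$, this is the
assertion. \qed

The next lemma is a variant of the standard dimension estimate for families of
plane curves (cf.\ \cite{AC} and \cite[\S2]{CH}). Let $\cC'$ be the germ at $C$
of the subfamily of $\cC$ with the same points at infinity as $C$. As $C$ is
general, $\cC'$ is smooth of dimension at least $s-e$.

\begin{lem}\label{l6-3}
We have $s\leq 2n+\gamma-r+e$. If equality holds, then every branch of $\bC$ is
smooth, and small independent translations of the components of $C$ give members
of $\cC'$.
\end{lem}

\proof
Near the general point $C$ the family has a simultaneous normalization $\nu_t$,
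and the orders of vanishing used below are constant. To a tangent vector of
$\cC'$ we attach the meromorphic form
$$\phi=\dot x\,dy-\dot y\,dx$$
on $\tC$, where $(\dot x,\dot y)$ is the derivative of $\nu_t$ in a local
trivialization. Changing the trivialization adds a vector tangent to $C$, so
$\phi$ is well defined. Differentiating $f_t\circ\nu_t=0$, we see that $\phi$
vanishes on a component exactly when that component is constant to first order.
In particular $\phi$ determines the tangent vector.

Let $R$ be the ramification divisor of $\tC\to\bP^2$. Over $\C^2$ the form
$\phi$ vanishes on $R$, since $dx$ and $dy$ do. At a point at infinity, after a
linear change of $x,y$, we use the local coordinates $\xi=1/x$ and $u=y/x$. On a
branch there we choose a parameter $\tau$ with $\xi=\tau^m$ for all $t$. Then
$$\phi=\xi^{-3}\,\dot u\,d\xi.$$
If $u$ vanishes identically on the branch, so does $\phi$. Otherwise $u$ has
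constant order $l\geq 1$, and $\phi$ has order at least $l-1-2m$. The
multiplicity of $R$ at this point is $\min(l,m)-1$. We obtain an injection
$$ T_C\cC'\hookrightarrow H^0(\tC,K_{\tC}+2H-R)\subset H^0(\tC,K_{\tC}+2H).$$
The last space has dimension $2n+\gamma-r$, which proves the inequality.

Assume that equality holds. The system $|K_{\tC}+2H|$ has no base points, since
$2H$ has degree at least $2$ on each component. Hence $R=0$. Moreover, at $C$ and
at all nearby points, the tangent space of $\cC'$ is the direct sum over the
components of the spaces of sections of $K_{\tC}+2H$. By the constant rank
theorem, $\cC'$ is the product of the germs swept out by the individual
components. Each of these germs is stable under small translations, because
$\cC'$ is. \qed

We can now conclude. For large $j$ the three lemmas give
$$ -1=w(j)-s-h_n(j-1)\geq\gamma+b-1.$$
Hence $\gamma=b=0$, and equality holds in Lem.\ref{l6-3}. As $b=0$, each
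component of $\bC$ has a single branch at each of its points. It is therefore a
smooth rational curve, that is, a line or a conic. Any two components meet in
$\bP^2$, so $b=0$ also implies, when $r\geq 2$, that
\begin{equation}\label{e6-2}
\text{all components pass through one point and meet nowhere else.}
\end{equation}

Suppose that $r\geq 2$ and that two components $C_1,C_2$ are not parallel lines.
Then the difference map $C_1\times C_2\to\C^2$ is dominant. Apply small general
independent translations to the components. By Lem.\ref{l6-3} the resulting
curve is in $\cC'$, so it still satisfies \eqref{e6-2}. Now $C_1$ and $C_2$ meet
transversally at a point of $\C^2$ that lies on no other component. By
\eqref{e6-2} and B\'ezout's theorem, $r=2$ and both components are lines.

Thus either $n\leq 2$ or $C$ is a union of $n$ parallel lines. In the latter case
$s=2n-r+e=n+1$, so $\cC$ is the whole family of such unions. If $n\leq 2$, the
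affine group has finitely many orbits on $\cP_n$, and $\cC$ is the closure of
one of them. In every case $T$ is one of the families of Pr.\ref{p1-1}. This
completes the proof of Th.\ref{0-3}.

\end{document}
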